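# Superfluid state of repulsive three-component lattice fermions at any filling and interaction ratio: a proof within dynamical mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dynamical mean-field equations of the repulsive three-component Hubbard model have an $s$-wave superfluid solution. The impurity problem is treated to all orders. For equal masses the solution exists at every filling and at arbitrarily weak coupling, whenever the repulsion $U$ between the paired colors is below an explicit threshold of order $U'^2$, where $U'$ is their repulsion with the third color. For a heavy third color it exists at every ratio $U/U'$, including three equal repulsions. We bound the transition temperature from both sides, with matching leading exponents.

---

Optical lattices allow one to choose the number of fermion species, their tunneling rates and their mutual repulsions. They are therefore a natural place to ask when repulsion alone produces a superfluid (SF). For three species (colors), Inaba and Suga [1] found that two colors pair through the density fluctuations of the third. They solved the equations of dynamical mean-field theory (DMFT) [2] with approximate impurity solvers and located the SF next to a paired Mott insulator. At $T=0.03t$ it required a ratio $R=U/U'\lesssim0.11$ and a filling $n\gtrsim0.43$ per color. Quantum Monte Carlo calculations confirmed the state at half filling, found it at $R=1/2$, and suggested that it continues toward $U'\gtrsim U$ at strong coupling [3]. Later studies treated the pairing symmetry [4] and larger numbers of colors [5]. These results are numerical, and their $s$-wave states have the weakest repulsion in the paired channel.

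Induced attraction is an old idea [6]. It has been evaluated at second order for multicomponent gases [7], and narrow bands have long been proposed as mediators [8]. On the rigorous side, Cancès, Kirsch and Perrin-Roussel used Schauder's theorem to solve the normal-state DMFT equations with a second-order impurity solver [9]. We know of no earlier proof that the untruncated equations have a SF solution for repulsive interactions.

In this Letter we give such a proof. It shows that the SF needs neither a nearby Mott transition nor a filling near one half. If the third color is heavy, it needs no anisotropy of the repulsions either. We first state the result. We then bound the impurity vertex uniformly in temperature, derive a gap equation with a controlled error, and solve it together with the self-consistency conditions.

The Hamiltonian is

$$
H=-\sum_{\langle i,j\rangle,\alpha}t_\alpha c^\dagger_{i\alpha}c_{j\alpha}-\sum_{i,\alpha}\bar\mu_\alpha n_{i\alpha}+\sum_i\big[Un_{i1}n_{i2}+U'(n_{i1}+n_{i2})n_{i3}\big], \tag{1}
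$$

with $U\ge0$ and $U'>0$. We set $t_1=t_2=t=1$ and $t_3=m\in(0,1]$, and call colors 1 and 2 light. The model of Ref. [1] is $m=1$. As in that work, we take infinite coordination with $\rho_0(\xi)=\sqrt{4-\xi^2}/2\pi$, and consider homogeneous states in which only colors 1 and 2 may pair. The fillings $n_1=n_2=n$ and $n_3=n'$ are arbitrary in $(0,1)$. Write $n_0(\mu)=\int_{-2}^\mu\rho_0$, and define $\theta,\theta'\in(0,\pi)$ by $n=n_0(-2\cos\theta)$ and $n'=n_0(-2\cos\theta')$.

A second-order estimate indicates what to expect. Exchange of a color-3 particle-hole pair replaces $U$ by $U-U'^2\chi_3$ [1]. Let $\varphi(z)=\int\rho_0(\xi)\,d\xi/(z-\xi)$, so that $z=\varphi+1/\varphi$. The static local bubble is $\chi/m$, and changing the integration variable to $\varphi$ gives

$$
\chi=-\int\frac{d\omega}{2\pi}\,\varphi(i\omega-2\cos\theta')^2=\frac{4\sin^3\theta'}{3\pi}.
$$

The expected pairing strength is therefore

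$$
\lambda=\rho_F\Big(\frac{\chi U'^2}{m}-U\Big),\qquad \rho_F=\frac{\sin\theta}{\pi}. \tag{2}
$$

This estimate is not a proof. Pairing sets in at $\ln(m/T)\sim1/\lambda$, where $U'\ln(1/T)$ is not small, so all higher orders must be controlled.

We now write the DMFT equations. Use the spinor $(c_1,c_2^\dagger,c_3)$, with Pauli matrices acting on the light block. After a shift of the chemical potentials, the local interaction is

$$
H_{\rm int}=U(n_1-\tfrac12)(n_2-\tfrac12)+U'(n_1+n_2-1-a)(n_3-\tfrac12). \tag{3}
$$

The shifted potentials are $\mu=\bar\mu_{1,2}-(U+U')/2$ and $\mu_3=\bar\mu_3-U'(1+a)$. All functions below are taken at fermionic Matsubara frequencies $\omega$. The local Green functions are

$$
G=\int\frac{\rho_0(\xi)\,d\xi}{i\omega+(\mu-\xi)\sigma_z-\Sigma},\qquad G_3=\int\frac{\rho_0(\xi)\,d\xi}{i\omega+\mu_3-m\xi-\Sigma_3}. \tag{4}
$$

The Weiss functions, defined by $g^{-1}=G^{-1}+\Sigma$ and $g_3^{-1}=G_3^{-1}+\Sigma_3$, obey

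$$
g^{-1}=i\omega+\mu\sigma_z-\sigma_zG\sigma_z,\qquad g_3^{-1}=i\omega+\mu_3-m^2G_3. \tag{5}
$$

The constant $a$ is at our disposal, and we take $a=T\sum_\omega\operatorname{tr}\sigma_zg$. A *solution* is a pair $\Sigma,\Sigma_3$ equal to the exact self-energies of the impurity with propagators (5) and interaction (3). The order parameter is $\Phi=\langle c_2c_1\rangle=T\sum_\omega G_{12}$.

We use the singlet form

$$
\Sigma=-iy+x\sigma_z+S\sigma_x, \tag{6}
$$

with $x,S$ real and even in $\omega$, and $y$ real and odd. A self-energy is *causal* if it equals $\Sigma_\infty+\int d\Omega(\xi)/(i\omega-\xi)$, with $\Sigma_\infty$ Hermitian and $\Omega$ a positive matrix measure. We require the norm of $\Sigma_\infty$ and the mass of $\Omega$ to be at most 1. Let $\nabla h(\omega)=[h(\omega+2\pi T)-h(\omega)]/2\pi T$. We call data $(\Sigma,\Sigma_3,\mu,\mu_3)$ *regular* if the self-energies are causal, (6) holds, and

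$$
\|\Sigma\|+\|\nabla\Sigma\|,\quad \frac{|\Sigma_3|}{m}+|\nabla\Sigma_3|,\quad|\mu+2\cos\theta|,\quad\Big|\frac{\mu_3}{m}+2\cos\theta'\Big| \tag{7}
$$

are at most $\delta$ at all frequencies. Here $\delta(n,n')$ is a fixed small number that keeps both Fermi levels away from the band edges. Thus regular solutions are those near the free Fermi gas.

The small parameters are

$$
\ell=1+\ln\frac1m,\qquad\eta=\max(U,U')\sqrt{\frac{\ell}{m}},\qquad\varepsilon=\eta(\eta^2+U). \tag{8}
$$

We also write $b=U'^2/m$, so that $b\ell\le\eta^2$. Constants $C,c$ and $O(\cdot)$ never depend on $T,m,U,U'$.

**Theorem.** *For any $n,n'\in(0,1)$ there are $\eta_0,C_*>0$ such that the following holds when $\eta\ell\le\eta_0$. Put $\lambda_\pm=\lambda\pm C_*\varepsilon$ and $\Delta_\pm=me^{-1/\lambda_\pm}$.*

*(a) If $\lambda\ge2C_*\varepsilon$ and $0<T\le\Delta_-$, there is a regular solution with fillings $n,n'$ and $\Phi\ne0$. For some $\Delta\in[\Delta_-,\Delta_+]$,*

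$$
S(\pi T)=\Delta\,[1+O(\varepsilon/\lambda)],\qquad|\Phi|=\frac{\rho_F\Delta}{\lambda}\,[1+O(\varepsilon/\lambda)].
$$

*(b) For any $\lambda$, if $m\exp\{-1/[\max(\lambda,0)+C_*\varepsilon]\}<T\le\eta m$, every regular solution with these fillings has $S\equiv0$.*

We begin the proof with the impurity problem. Call a function $h$ *admissible* with constant $K$ if $r=h-(i\omega-1)^{-1}$ satisfies

$$
\|r\|\le\frac{K}{1+\omega^2},\qquad\|\nabla r\|\le\frac{K}{|\omega|(1+|\omega|)}. \tag{9}
$$

A pair $g,g_3$ is admissible if $g(\omega)$ is, and if $mg_3(m\omega)$ is at temperature $T/m$. The class is convex. For $T\le m$, a frequency shift by $2\pi T$ preserves it up to a fixed factor in $K$.

Let $\Gamma(\omega,\omega')$ be the connected four-point function with four light legs, amputated by full propagators, at zero frequency transfer. Let $\Gamma_3$ be the same function with four color-3 legs. If $g$ varies at fixed $g_3$ and $a$, then

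$$
\dot\Sigma(\omega)=T\sum_{\omega'}\Gamma(\omega,\omega')\big[(1-g\Sigma)^{-1}\dot g\,(1-\Sigma g)^{-1}\big](\omega'). \tag{10}
$$

This standard identity follows by differentiating one line of an irreducible graph and removing the chain of self-energy insertions that contains it. The same formula relates $\dot\Sigma_3$, $\Gamma_3$ and $\dot g_3$.

**Lemma 1.** *For each $K$ there are $c_0,C>0$ with the following property. Let $T\le m$ and let $g,g_3$ be admissible. Then the perturbation series of $\Sigma,\Sigma_3,\Gamma,\Gamma_3$ converge for complex couplings with $u=\max(|U|,|U'|)\le c_0\sqrt{m/\ell}$. At all frequencies,*

$$
\|\Sigma\|\le C\sqrt m,\quad|\Sigma_3|\le Cm,\quad\|\Gamma\|\le C,\quad|\Gamma_3|\le Cm,
$$

*and $\|g\Sigma\|,|g_3\Sigma_3|\le\frac12$.*

For a physical bath, the exact Green function is a ratio of entire functions of the couplings, and the denominator is positive at real couplings. It therefore equals the sum of the series.

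*Proof.* We use multiscale integration [10], based on the following published estimate. For an even Grassmann series $V$ with kernels $V_p$, let $|V_p|$ be the integral of the absolute value over all arguments but one, maximized over that one. Set $\|V\|_h=\sum_{p\ge2}h^p|V_p|$. A covariance $D$ has *determinant bound* $\gamma$ if every $k\times k$ determinant with entries $\langle\mathbf a_i,\mathbf b_j\rangle D(X_i,Y_j)$, for unit vectors $\mathbf a_i,\mathbf b_j$, is at most $\gamma^{2k}$ in modulus. It has *decay bound* $\alpha$ if $\int\|D(\tau)\|d\tau\le\alpha$.

Let $\mathbb E_D$ denote Gaussian convolution, and put $W=\ln\mathbb E_De^V$. There is a universal $c_1\ge1$ such that, if $h'=h+c_1\gamma$ and $\kappa=c_1\alpha\gamma^{-2}\|V\|_{h'}\le\frac12$, then $W$ is analytic in $V$ and

$$
\|\mathbb E_DV\|_h\le\|V\|_{h'},\qquad\|W-\mathbb E_DV\|_h\le2\kappa\|V\|_{h'}. \tag{11}
$$

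This is Theorem 1 of Ref. [11], extended to determinant bounds in Theorem 4.5 of Ref. [12]. Its proof bounds each order of the tree expansion and applies unchanged to continuous time.

Gram's inequality gives $\gamma^2\le CT\sum\|D\|$. The propagator $(i\omega-1)^{-1}$ has $\gamma\le2$, and determinant bounds add when covariances are added [12]. For the decay bound we use

$$
\int\|D(\tau)\|d\tau\le C\Big(T\sum\|D\|^2\Big)^{1/4}\Big(T\sum\|\nabla D\|^2\Big)^{1/4}. \tag{12}
$$

To obtain (12), apply the Cauchy–Schwarz inequality with weight $s^2+|e^{2\pi iT\tau}-1|^2/(2\pi T)^2$, use Parseval's identity, and optimize $s$. By (9) and (12), an admissible function has $\alpha\le C$ after a Lipschitz cutoff to any dyadic frequency shell, or to $|\omega|\gtrsim1$.

Fix the external frequencies $\mathcal F=\{\omega,\omega'\}$. These modes will be integrated last. Let $P$ be the indicator function of the other frequencies. Multiplying by $P$ changes $\alpha$ by $O(1)$ and $T\sum\|D\|$ by $O(T)$. Let $\zeta$ be a Lipschitz cutoff equal to 1 for $|\omega|\le1$ and to 0 for $|\omega|\ge2$.

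*Step 1: light fields above frequency $m$.* Integrate the light covariance $D=[1-\zeta(\omega/m)]Pg$, keeping color 3 as an external field. Here $\gamma\le C$ and $\alpha\le C\ell$. The initial interaction has norm at most $Cu$ for any fixed $h$, so $\kappa\le Cc_0$. By (11), the nonlinear part of $W$ has norm at most $C\ell u^2\le Cc_0^2m$.

In the linear part, terms with light legs are $O(u)$. The only term without light legs is the color-3 Hartree term. Our choice of $a$ reduces its coefficient to $U'T\sum\operatorname{tr}\sigma_z(D-g)=O(um)$.

Now measure frequencies in units of $m$, and write each light field as $m^{1/4}$ times a new field. The norm of a kernel with $p$ light legs is multiplied by $m^{p/4-1}$. All terms of $W$ together then have norm at most $Cc_0$. The new temperature is $T'=T/m\le1$. The new propagator is $\hat g(\omega)=\sqrt m\,g(m\omega)\oplus mg_3(m\omega)$, and it obeys $\|\hat g\|\le C$ and $\|\nabla\hat g\|\le C/|\omega|$.

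*Step 2: color 3 above frequency $m$.* Integrate the color-3 block of $(1-\zeta)P\hat g$. It has $\gamma,\alpha\le C$, so the effective interaction still has norm at most $Cc_0$. Split it into a quadratic part with self-energy kernel $Q_0$ and a part $V_0$ of degree at least four.

*Step 3: low frequencies.* Put $\hat g_j=[\zeta(2^j\omega)P+1-P]\hat g$. Let $J$ be the first index with $2^{1-J}\le\pi T'$, so that $\hat g_J$ is supported on $\mathcal F$. At stage $j$, the remaining integral has covariance $(1-\hat g_jQ_j)^{-1}\hat g_j$ and an interaction $V_j$ of degree at least four. For $j<J$, integrate

$$
\begin{aligned}
D_j&=(1-\hat g_jQ_j)^{-1}\hat g_j-(1-\hat g_{j+1}Q_j)^{-1}\hat g_{j+1}\\
&=(1-\hat g_jQ_j)^{-1}(\hat g_j-\hat g_{j+1})(1-Q_j\hat g_{j+1})^{-1}.
\end{aligned}
$$

Call the quadratic part of the result $\delta Q_j$ and the higher part $V_{j+1}$, and set $Q_{j+1}=Q_j+\delta Q_j$. Since $D_j$ vanishes on $\mathcal F$, the correlations of those modes are unchanged. At $j=J$, perform the same step with the whole remaining covariance as $D_J$.

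For $j<J$, $D_j$ is supported in one shell. In the two inverse factors we may therefore cut off $\hat g_j$ and $\hat g_{j+1}$ to a slightly wider shell. The $L^1$ norm in time is submultiplicative, so the Neumann series converge while $|Q_j|$ is below a fixed constant. The same is true for $D_J$, which contains at most two frequencies. Hence $\alpha_j\le C$, and we may take $\gamma_j=C2^{-j/2}$, for all $j\le J$.

Choose $h_j=h_02^{-j/3}$, with $h_0$ so large that $h_j'=h_{j+1}+c_1\gamma_j\le h_j$. Let $u_j=\|V_j\|_{h_j}/h_j^4$. Since $V_j$ has degree at least four, $\|V_j\|_{h_j'}\le u_jh_j'^4$. Thus $\kappa\le Cu_j2^{-j/3}$, and (11) gives

$$
u_{j+1}\le u_j\,(1+C2^{-j/6})^4(1+Cu_j2^{-j/3}),\qquad|\delta Q_j|\le Cu_j2^{-2j/3}.
$$

The corrections are summable in $j$. For small $c_0$, induction gives $u_j,|Q_j|\le Cc_0$, uniformly in $J$.

On $\mathcal F$ the full propagator is $D_J+D_J\,\delta Q_JD_J$. The self-energy is therefore $Q_J+(1+\delta Q_JD_J)^{-1}\delta Q_J$. The vertex is the Fourier transform of the quartic kernel of $V_{J+1}$, with a bounded factor of the form $(1+\delta Q_JD_J)^{-1}$ on each leg. Both are $O(c_0)$. Undoing the rescaling gives the stated bounds. Every step is analytic in the couplings and is an identity of power series, which proves convergence. ∎

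Next we turn these bounds into a gap equation. Define

$$
f=-g_{12},\qquad B=T\sum|f|,\qquad N=T\sum\|\nabla g\|,
$$

$$
k(\nu)=U'^2\chi_3(\nu)-U,\qquad\chi_3(\nu)=-T\sum_\omega g_3(\omega)g_3(\omega+\nu).
$$

A superscript "out" marks the output of the impurity problem.

**Lemma 2.** *Let $T\le m$ and $\eta\le c_0/2$. Let $g,g_3$ be admissible, with $g_{12}=g_{21}$ and $T\sum|\nabla g_3|\le K/m$. Then*

$$
\|\Sigma^{\rm out}\|+\frac{|\Sigma_3^{\rm out}|}{m}+|\nabla\Sigma_3^{\rm out}|\le C\eta,\qquad\|\nabla\Sigma^{\rm out}\|\le C\eta N, \tag{13}
$$

$$
S^{\rm out}(\omega)=T\sum_{\omega'}k(\omega-\omega')f(\omega')+O(\varepsilon B), \tag{14}
$$

$$
|\nabla S^{\rm out}|\le C(\varepsilon N+bB/m). \tag{15}
$$

*Proof.* Multiply both couplings by a complex number of modulus at most $c_0/\eta$, and apply Cauchy's estimate to Lemma 1. This bounds $\Sigma$, $\Sigma_3/m$, $\Gamma$ and $\Gamma_3/m$ by $C\eta$. It also shows that $\Gamma$ equals its first two orders up to $O(\eta^3)$.

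These two orders consist of the bare vertex $U$, light bubbles of size $O(U^2)$, and two color-3 bubbles of size $O(b)$. Acting on a matrix $X$, the direct color-3 bubble gives a multiple of $\sigma_z$. The exchange bubble gives $U'^2\chi_3(\omega-\omega')\sigma_zX\sigma_z$. The bare vertex contributes $UX_{12}$ to the off-diagonal entry. The dressing factors in (10) are $1+O(\eta)$, and $\|\Gamma\|\le C(U+\eta^2)$. Hence

$$
\dot\Sigma_{12}(\omega)=T\sum_{\omega'}\big[k(\omega-\omega')\dot f(\omega')+O(\varepsilon)\|\dot g(\omega')\|\big]. \tag{16}
$$

Switch on $f$ linearly from zero. This leaves $a$ unchanged, and $\Sigma_{12}=0$ at the start by particle conservation. Integrating (16) gives (14).

For the derivatives we use a Ward identity, as in Fermi-liquid theory of impurities [13]. Multiplying the light spinor by $e^{2\pi iT\tau}$ leaves the interaction invariant. Replacing $g(\omega)$ by $g^+(\omega)=g(\omega+2\pi T)$ therefore replaces $\Sigma(\omega)$ by $\Sigma(\omega+2\pi T)$, and leaves $a$ unchanged. Integrate (10) along the segment from $g$ to $g^+$. Since $T\sum\|g^+-g\|=2\pi TN$, we get $\|\nabla\Sigma\|\le C\eta N$. Shifting only color 3 gives $|\nabla\Sigma_3|\le C\eta m\cdot K/m$.

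Finally, integrate (16) along the segment from $g$ to $g^+$ and sum by parts. The assumptions on $g_3$ give

$$
|k(\nu)-k(\nu')|\le Cb\min(1,|\nu-\nu'|/m), \tag{17}
$$

and (15) follows. ∎

We now examine the lattice step. Put $\tilde\omega=\omega+y$ and $E=(\tilde\omega^2+S^2)^{1/2}$. Causality implies that $\tilde\omega/\omega\ge1$. Between neighboring frequencies of the same sign we interpolate the self-energies linearly.

**Lemma 3.** *Let the data be regular and $T\le m$. Then $g,g_3$ are admissible with a constant $K(n,n')$. Moreover, $T\sum|\nabla g_3|\le K/m$ and*

$$
N\le K\Big[1+\int_{\pi T}^1\Big(\frac{|\partial_\omega S|}{E}+\frac{|S|}{E^2}\Big)d\omega\Big]. \tag{18}
$$

*We have $f=vS$ and $-G_{12}=wS$, where $0<v,w\le K/[|\omega|(1+|\omega|)]$. The fillings are*

$$
n_0(\mu)+O(\sup\|\Sigma\|+T),\qquad n_0(\mu_3/m)+O\big((\sup|\Sigma_3|+T)/m\big). \tag{19}
$$

*Suppose also that $T\le\eta m$, and that $\|\Sigma\|$, $|\Sigma_3|/m$ and the last two quantities in (7) are $O(\eta)$. Then*

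$$
v,w=\frac{\pi\rho_F}{E}\,[1+O(\eta+|\omega|)]\quad(|\omega|\le1),\qquad k(0)=\frac{\lambda}{\rho_F}+O(\varepsilon). \tag{20}
$$

*Proof.* Write $\varphi(\mu-x+iE)=p-iq$, with $q>0$. Equations (4) and (5) become

$$
G=p\sigma_z-\frac qE(i\tilde\omega+S\sigma_x),\qquad g^{-1}=i\Big(\omega+\frac{q\tilde\omega}{E}\Big)+(\mu-p)\sigma_z-\frac{qS}{E}\sigma_x.
$$

Both singular values of $g^{-1}$ equal $\sqrt Z$, where

$$
Z=\omega^2+2q\omega\tilde\omega/E+q^2+(\mu-p)^2\ge\omega^2+q^2.
$$

Thus $w=q/E$ and $v=w/Z$.

For $|\omega|\le1$, the argument of $\varphi$ stays away from the band edges. There $\varphi$ is Lipschitz and $q\ge c$. So $g$ is bounded, and it is a Lipschitz function of $\omega,x,E$ and the unit vector $(\tilde\omega,S)/E$. The derivative of that vector is at most $|\partial_\omega S|/E+2|S|/E^2\le C/|\omega|$. The jump of $g$ from $-\pi T$ to $\pi T$ is bounded.

For $|\omega|\ge1$, Eq. (4) gives $G=O(1/|\omega|)$ and $\partial_\omega G=O(\omega^{-2})$. By (5), $r$ and $\partial_\omega r$ are then $O(\omega^{-2})$. These facts prove (9), (18) and the bounds on $v,w$. Color 3 is the case $S=0$, in units of $m$.

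The light filling is $\frac12+T\sum p$. It differs from the free value by $O(\sup\|\Sigma\|)$, because $|\varphi'|\le C/(1+\omega^2)$ in the region concerned. Color 3 is treated in the same way, which gives (19).

Under the last hypotheses, $p-iq=-e^{i\theta}+O(\eta+|\omega|)$, so $Z=1+O(\eta+|\omega|)$. This gives the formula for $v,w$. Also $mg_3(m\omega)=\varphi(i\omega-2\cos\theta')+O(\eta/(1+\omega^2))$. Replacing the Matsubara sum by an integral costs $O(T/m)$, so $m\chi_3(0)=\chi+O(\eta)$. Since $b\eta\le\varepsilon$, the formula for $k(0)$ follows. ∎

Let $d(\omega)=\min(1,|\omega|/m)$, $A=T\sum f$ and $M=\sup|S|$. The bound on $v$ gives

$$
b\,T\sum d\,|f|\le Cb\ell M\le C\eta^2M. \tag{21}
$$

Under the hypotheses of (20), Eqs. (14), (17) and (21) yield the gap equation in its final form:

$$
\Big|S^{\rm out}(\omega)-\frac{\lambda A}{\rho_F}\Big|\le C\big\{[\varepsilon+b\,d(\omega)]B+\eta^2M\big\}. \tag{22}
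$$

The error is proportional to the anomalous functions themselves. The equation therefore remains useful when they are exponentially small.

We also need the DMFT map to preserve causality [14] and the form (6). If the input is causal, then so is $G$, and (5) describes a site coupled to a physical bath. The Green function of site and bath is a compression of the resolvent of $\mathcal L=[\,\cdot\,,H]$, in the scalar product $\langle\{X^\dagger,Y\}\rangle$, to the span of the field operators. Schur's formula writes the self-energy as a Hartree–Fock constant plus $\mathcal B^\dagger(i\omega-\mathcal L_\perp)^{-1}\mathcal B$. Here $\mathcal B$ acts only on the site operators, and both it and the constant are $O(U+U')$. So the output is causal. Hermiticity, time reversal and the exchange $c_1\to c_2$, $c_2\to-c_1$ give the form (6).

*Proof of the Theorem, part (a).* Let $\mathcal K$ be the set of $(\Sigma,\Sigma_3,\mu,\mu_3,\Delta)$ with causal self-energies, $\Sigma$ of the form (6), and the following properties:

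1. The first two quantities in (7) are at most $K_1\eta$, and the last two are at most $K_2\eta$.
2. $|\nabla S|\le K_3\varepsilon$, and $|S(\omega)-\Delta|\le K_3[\varepsilon+b\,d(\omega)]\Delta/\lambda$.
3. $\Delta_-\le\Delta\le\Delta_+$.

The constants are chosen in the order $K_1,K_2,K_3,C_*,\eta_0$. For small $\eta_0$ all these data are regular. The set is convex, and it contains a point with $\Sigma=\Delta\sigma_x$ and $\Sigma_3=0$. It is compact under pointwise convergence, since Helly's theorem shows that causality survives limits.

Define a map on $\mathcal K$ as follows. The new self-energies are the impurity outputs, and $\Delta^{\rm out}=\lambda A/\rho_F$. To $\mu$ and $\mu_3/m$ add the differences between the prescribed fillings and those of (4), and project the results onto the intervals in property 1. This map is continuous. Indeed, by (9), pointwise convergence of the data implies uniform convergence of the Weiss functions in time. Each perturbative coefficient is then continuous, and the series converge uniformly by Lemma 1.

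We show that $\mathcal K$ is mapped into itself. Since $\lambda>0$, we have $U,\lambda\le Cb$ and $\eta^3\le\varepsilon\le C\eta^3$. Also $\lambda_+\le3\lambda_-$ and $T\le\Delta\le me^{-c/\eta^2}$. The logarithm $L=\ln(m/\Delta)$ lies between $1/\lambda_+$ and $1/\lambda_-$, so

$$
c\eta\le\varepsilon L\le1/C_*. \tag{23}
$$

For $C_*\ge3K_3$, property 2 gives

$$
|S-\Delta|\le3K_3\frac{\varepsilon}{\lambda}\Delta\le\frac\Delta2\quad(|\omega|\le2\eta m),\qquad M\le CK_3\frac{\eta^2\Delta}{\lambda}. \tag{24}
$$

First consider property 1. By (24), $E\ge(|\omega|+\Delta)/3$. The integral in (18) is therefore at most

$$
C+CK_3\varepsilon(L+\ell)+M/(\eta m).
$$

By (23) and (24), the last two terms are below 1 when $C_*$ is large and $\eta_0$ is small. So $N$ is bounded independently of $K_1,K_2,K_3$. We fix $K_1$ from (13), and the output satisfies property 1. We then fix $K_2$ so large that, by (19), each filling is too small at the lower end of its chemical-potential interval and too large at the upper end.

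Next consider property 3. For $|\omega|\le\eta m$, Eqs. (20) and (24), together with $|y|\le K_1\eta|\omega|$ and $\eta\le C\varepsilon/\lambda$, give

$$
f=\frac{\pi\rho_F\Delta}{\sqrt{\omega^2+\Delta^2}}\,[1+O(\varepsilon/\lambda)]>0.
$$

These frequencies contribute $\rho_F\Delta\,[L+O(\ln\eta^{-1})]\,[1+O(\varepsilon/\lambda)]$ to $A$. For the other frequencies, property 2 and the bound on $v$ give

$$
T\sum_{|\omega|>\eta m}|f|\le C\Delta\Big(\ell+\ln\frac1\eta+\frac{K_3b\ell}{\lambda}\Big)\le CK_3\frac\Delta\lambda\,\eta^2\ln\frac1\eta. \tag{25}
$$

By (23), $\eta^2\ln\eta^{-1}$ is negligible compared with $\varepsilon L$. Thus

$$
\Delta^{\rm out}=\Delta\ln(m/\Delta)\,[\lambda+O(\varepsilon)], \tag{26}
$$

with a constant that does not depend on $C_*$. Take $C_*$ larger than this constant. The function $\Delta\ln(m/\Delta)$ increases on $[\Delta_-,\Delta_+]$ and equals $\Delta_\pm/\lambda_\pm$ at the ends. Hence $\Delta_-\le\Delta^{\rm out}\le\Delta_+$. Moreover, $\Delta^{\rm out}\ge\Delta\lambda_-/\lambda_+\ge\Delta/3$.

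Finally consider property 2. Since $f$ is positive at low frequency, (25) gives $B\le2A=2\rho_F\Delta^{\rm out}/\lambda$. By (24), $\eta^2M\le\varepsilon\Delta^{\rm out}/\lambda$ for small $\eta_0$. Equation (22) now gives

$$
|S^{\rm out}-\Delta^{\rm out}|\le C[\varepsilon+b\,d(\omega)]\,\Delta^{\rm out}/\lambda.
$$

Equation (15) gives $|\nabla S^{\rm out}|\le C\varepsilon$, because $B/m$ is exponentially small. Neither constant depends on $K_3$, so we fix $K_3$ larger than both.

The Schauder–Tychonoff theorem provides a fixed point, which is a regular solution. If one of its fillings were too small, the corresponding chemical potential would sit at the upper end of its interval. The choice of $K_2$ excludes this, and it excludes a filling that is too large in the same way.

The estimate of $S(\pi T)$ is (24). The calculation leading to (26) also applies with $w$ in place of $v$. At the fixed point it gives $-\Phi=(\rho_F\Delta/\lambda)[1+O(\varepsilon/\lambda)]$, which is nonzero for large $C_*$. ∎

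*Proof of the Theorem, part (b).* Consider a regular solution with $T\le\eta m$ and $S\not\equiv0$, so that $B>0$. By (13) and (19), the hypotheses of (20) hold. Thus (22) holds with $S^{\rm out}=S$.

Since $|\lambda|\le C(\eta^2+U)$, taking the supremum in (22) gives $M\le C(\eta^2+U)B$. Hence $\eta^2M\le C\varepsilon B$. Multiply (22) by $|f|$, sum over $\omega$, and use (21). With $\bar\lambda=\max(\lambda,0)$, the result is

$$
T\sum vS^2\le(\bar\lambda/\rho_F+C\varepsilon)B^2.
$$

The Cauchy–Schwarz inequality gives $B^2\le(T\sum v)(T\sum vS^2)$. Since $E\ge|\omega|$, Lemma 3 gives $T\sum v\le\rho_F(1+C\eta)\ln(m/T)+C\ell$. Combining the three inequalities,

$$
1\le(\bar\lambda+C\varepsilon)\big[(1+C\eta)\ln(m/T)+C\ell\big].
$$

Now $\ell(\bar\lambda+\varepsilon)\le C\eta$ and $\eta\bar\lambda\le C\varepsilon$. It follows that $\ln(m/T)\ge1/(\bar\lambda+C\varepsilon)$. For large $C_*$ this contradicts the assumed lower bound on $T$. ∎

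We next read off the phase diagram. Let $T_c$ be the supremum of the temperatures below $\eta m$ at which a regular SF solution exists. When $\lambda\ge2C_*\varepsilon$, the two parts of the Theorem give

$$
\frac{1}{\ln(t_3/T_c)}=\frac{\sin\theta}{\pi t}\Big(\frac{4\sin^3\theta'}{3\pi}\frac{U'^2}{t_3}-U\Big)+O(\varepsilon). \tag{27}
$$

For equal masses and balanced populations, the setting of Ref. [1], we have $\varepsilon=O(U'^3)$ when $U=O(U'^2)$. At every filling $0<n<1$ and every sufficiently small $U'$, the SF solution therefore exists if

$$
R\le\frac{4\sin^3\theta}{3\pi}\frac{U'}{t}-C\Big(\frac{U'}{t}\Big)^2. \tag{28}
$$

The leading coefficient is sharp on the relevant temperature scale. Inside the region (28), at a fixed value of $U/U'^2<\chi$, the transition temperature is $e^{-O(1/U'^2)}$. For $\chi U'^2\le U=O(U'^2)$, no regular SF solution appears between $e^{-c/U'^3}$ and $U'$.

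For a heavy third color, fix any $R>0$ and any value of $U'/t_3$ such that

$$
\frac{U'}{t_3}>\frac{3\pi R}{4\sin^3\theta'}. \tag{29}
$$

As $m\to0$, we have $\eta\ell\to0$ and $\varepsilon=O((m\ell)^{3/2})$, while $\lambda$ is a positive multiple of $m$. The SF solution therefore exists for all sufficiently small $m$, and the error in (27) is of lower order than the main term. In particular, three equal repulsions at half filling produce a SF when $U/t_3>3\pi/4$ and $t_3/t$ is small enough. Pairing also occurs when the paired colors repel each other more strongly than they repel the third.

Finally, we comment on experiments and on the limits of the result. Equation (29) suggests using a state-dependent lattice, or a heavier third species, in place of a strong anisotropy of the scattering lengths. The transition temperatures in the proven range are exponentially small, however, and our constants are not optimized. The Theorem does not reach the intermediate couplings simulated in Refs. [1,3,5]. It concerns the homogeneous DMFT equations. It does not compare the free energy of the SF with density waves or phase separation, and part (b) does not exclude solutions far from the free Fermi gas.

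In summary, the exact DMFT equations for repulsive three-component fermions have a causal $s$-wave SF solution at every filling. For equal masses it persists to arbitrarily weak coupling in the region (28). For a heavy third color it exists at every ratio of the repulsions under condition (29). In both cases its transition temperature obeys (27).

---

[1] K. Inaba and S. Suga, Phys. Rev. Lett. **108**, 255301 (2012); arXiv:1205.5964.

[2] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[3] Y. Okanami, N. Takemori, and A. Koga, arXiv:1401.5610.

[4] S. Suga, arXiv:1408.6582.

[5] C. Lin, Q. Sun, and W. Wú, arXiv:2612.40089.

[6] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).

[7] H. Heiselberg, C. J. Pethick, H. Smith, and L. Viverit, arXiv:cond-mat/0004360; J.-P. Martikainen, J. J. Kinnunen, P. Törmä, and C. J. Pethick, arXiv:0908.3733; for optical lattices, see arXiv:0905.2107.

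[8] H. Fröhlich, J. Phys. C **1**, 544 (1968); for the two-band Hubbard model, see M. Yu. Kagan, V. A. Mitskan, and M. M. Korovushkin, Phys. Usp. **58**, 733 (2015).

[9] É. Cancès, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.

[10] G. Benfatto and G. Gallavotti, J. Stat. Phys. **59**, 541 (1990); J. Feldman and E. Trubowitz, Helv. Phys. Acta **63**, 156 (1990).

[11] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000); arXiv:math-ph/9909002.

[12] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); arXiv:0707.2810.

[13] K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); K. Yosida and K. Yamada, Prog. Theor. Phys. **53**, 1286 (1975).

[14] J. M. Luttinger, Phys. Rev. **121**, 942 (1961).
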